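\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\title{The weak Hilbert property is not a birational invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak Hilbert property is a birational invariant of smooth proper varieties. Fehm and Javanpeykar record the open problem of whether properness is needed. We show that it is needed over every finitely generated field of characteristic zero. We construct a smooth projective variety without the weak Hilbert property which acquires it after the removal of finitely many fibres of a morphism to an abelian surface, although these fibres contain no rational points. We also show that, over general Hilbertian fields, the Hilbert property passes neither to symmetric squares nor to Weil restrictions.
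\end{abstract}

\maketitle

\section{Introduction}

Hilbert's irreducibility theorem says that finitely many nontrivial covers of the line never account for all of its rational points. Serre \cite[\S 3]{Serre} turned this into a property of varieties, and Corvaja--Zannier \cite{CZ} introduced the variant in which only ramified covers are tested.

\begin{definition}
Let $X$ be a normal variety over a field $k$ of characteristic $0$. A set $\Sigma\subseteq X(k)$ is \emph{thin} if there are finitely many covers $\pi_j\colon Y_j\to X$ of degree at least $2$ such that $\Sigma\setminus\bigcup_j\pi_j(Y_j(k))$ is not dense. It is \emph{strongly thin} if the $\pi_j$ can be chosen ramified. The variety $X$ has the \emph{Hilbert property} if $X(k)$ is not thin, and the \emph{weak Hilbert property} if $X(k)$ is not strongly thin.
\end{definition}

The Hilbert property depends only on the function field. The weak Hilbert property is a birational invariant of smooth proper varieties by Corvaja--Demeio--Javanpeykar--Lombardo--Zannier \cite[Proposition~3.1]{CDJLZ}, and Luger \cite[\S 4.2]{Luger} proved its invariance under proper birational morphisms of smooth varieties. An example in \cite{CZ} shows that ``smooth'' cannot be weakened to ``normal''. In their survey, Fehm and Javanpeykar \cite[\S 1.4]{FJ} point out that it is not known whether ``proper'' can be dropped.

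The weak Hilbert property always passes to dense open subsets. The problem is therefore whether it passes from a smooth variety to a smooth compactification. Our main result gives a negative answer over every finitely generated field of characteristic $0$, and in particular over $\mathbb Q$.

\begin{theorem}\label{Thm:Main}
Let $k$ be a finitely generated field of characteristic $0$. There exist a smooth projective geometrically integral variety $X$, an abelian surface $A$, a surjective morphism $p\colon X\to A$ and a finite closed subset $Z\subset A$, all over $k$, such that $U=X\setminus p^{-1}(Z)$ satisfies the following.
\begin{enumerate}
\item The variety $U$ has the weak Hilbert property.
\item The variety $X$ does not have the weak Hilbert property.
\item We have $U(k)=X(k)$.
\end{enumerate}
\end{theorem}

Our $X$ has dimension $8$ and is given birationally by explicit equations. As in any such example, $X(k)$ is dense. The proof of (2) uses an elliptic curve of rank one over $k$. It thus says nothing against the conjecture that a smooth projective variety with dense rational points has the weak Hilbert property over some finite extension of the base field (see \cite{CZ} and \cite[\S 1.6]{FJ}).

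For curves over a finitely generated field there is no such example, by Faltings's theorem. Over larger fields, curves already give examples, and two other natural constructions misbehave as well.

\begin{theorem}\label{Thm:Hilbertian}
Each of the following exists over a suitable Hilbertian field $k$ of characteristic $0$.
\begin{enumerate}
\item A smooth projective curve without the weak Hilbert property, containing a dense open subset with the weak Hilbert property.
\item A smooth projective curve $C$ and a quadratic extension $L/k$ such that $C$ and $C_L$ have the Hilbert property, while $\Sym^2C$ and $\Res_{L/k}(C_L)$ do not.
\end{enumerate}
\end{theorem}

We outline the proof of Theorem~\ref{Thm:Main}. Suppose that $E$ is an elliptic curve with $E(k)\cong\mathbb Z$. Two rational points of $E$ never reduce to a basis of $E[2]$. So all rational points of $A=E^2$ are integral with respect to the finite set $Z$ of such bases. We construct $X\to A$ together with a double cover $\widetilde X\to X$ whose branch locus is nonempty and lies over $Z$. As in the Chevalley--Weil theorem, the rational points of $X$ then lift to finitely many twists of $\widetilde X$, which gives (2). We also arrange that the general fibres of $\widetilde X\to A$ are birational to products of Kummer surfaces with the Hilbert property, which leads to (1).

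The proof relies on the weak Hilbert property of abelian varieties \cite{CDJLZ} and on Demeio's theorem on Kummer surfaces \cite{Demeio}. For $k\neq\mathbb Q$ it also uses the elliptic curves of rank one found by Koymans--Pagano \cite{KP} and Zywina \cite{Zywina}. Fibrations over a base with restricted rational points were used to build counterexamples of a different kind by Poonen \cite{Poonen} and by Colliot-Th\'el\`ene--P\'al--Skorobogatov \cite{CPS}.

\begin{con}
Varieties are integral, separated and of finite type over a field of characteristic $0$. A \emph{cover} is a finite surjective morphism of normal varieties. It is \emph{ramified} if it is not \'etale. Discrete valuations have value group $\mathbb Z$.
\end{con}

\section{Fibrations and \'etale covers}

We begin with two formal properties.

\begin{lemma}\label{Lem:Formal}
Let $X$ be a normal variety over $k$.
\begin{enumerate}
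\item If $\Sigma\subseteq X(k)$ is not strongly thin and $U\subseteq X$ is a dense open subset, then $\Sigma\cap U(k)$ is not strongly thin in $U$.
\item If $X'\to X$ is an \'etale cover and $X'$ has the weak Hilbert property, then so does $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ramified cover of $U$ extends by normalization to a ramified cover of $X$. This gives (1).

For (2), let $Y\to X$ be a ramified cover. Each connected component $Y'$ of $Y\times_XX'$ is \'etale and surjective over $Y$. If $Y'$ were \'etale over $X'$, it would be \'etale over $X$, and then so would $Y$. Hence all the $Y'\to X'$ are ramified. The preimage in $X'(k)$ of a strongly thin set is therefore strongly thin.
\end{proof}

The next statement is a version of Javanpeykar's mixed fibration theorem \cite{Jav}. We need it for a morphism with singular fibres, so we give the proof. As in \cite{CDJLZ,Luger}, the covers are sorted by their Stein factorizations.

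\begin{proposition}\label{Prop:Fibration}
Let $q\colon V\to S$ be a proper surjective morphism of smooth varieties over $k$ with geometrically integral generic fibre. Let $\Sigma\subseteq S(k)$ be a set which is not strongly thin. If $V_b$ is a smooth variety with the Hilbert property for each $b\in\Sigma$, then $V$ has the weak Hilbert property.
\end{proposition}

\begin{proof}
Let $\pi_j\colon Y_j\to V$ be finitely many ramified covers, and let $Y_j\to T_j\to S$ be the Stein factorization of $q\circ\pi_j$. Then $T_j\to S$ is a cover. The generic fibre of $Y_j\to T_j$ is normal and geometrically connected, hence geometrically integral.

Suppose that $T_j\to S$ is \'etale. Then $V_j=V\times_ST_j$ is finite \'etale over $V$, so it is smooth and all of its components dominate $S$. It is integral because the generic fibre of $q$ is geometrically integral. The induced cover $Y_j\to V_j$ is not an isomorphism, since $\pi_j$ is ramified. As $V_j$ is normal, its degree $e_j$ is at least $2$.

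By spreading out, there is a dense open $S_0\subseteq S$ with the following property. For every such $j$ and every $t\in T_j(k)$ over a point $b\in S_0(k)$, the fibre $Y_{j,t}$ is a normal variety and $Y_{j,t}\to V_b$ is a cover of degree $e_j$.

Let $\Sigma'$ consist of the points of $\Sigma\cap S_0(k)$ which do not lift to $T_j(k)$ for any ramified $T_j\to S$. By assumption, $\Sigma'$ is dense in $S$. For $b\in\Sigma'$, a point of $V_b(k)$ that lifts to some $Y_j(k)$ lifts to one of the finitely many covers $Y_{j,t}\to V_b$ above. By the Hilbert property of $V_b$, the remaining points are dense in $V_b$. Letting $b$ vary, we see that $V(k)\setminus\bigcup_j\pi_j(Y_j(k))$ is dense in $V$.
\end{proof}

\section{A family of Kummer surfaces}

For elements $a,a'$ of a field of characteristic $0$ with $a^2\neq4$ and $a'^2\neq4$, let $K_{a,a'}$ be the affine surface
\begin{equation}\label{Eq:Kummer}
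z^2=xx',\qquad w^2=x^2+ax+1,\qquad w'^2=x'^2+a'x'+1,\qquad zww'\neq0.
\end{equation}
It is finite \'etale over an open subset of the $(x,x')$-plane. The three right-hand sides are independent modulo squares over an algebraic closure, so $K_{a,a'}$ is geometrically integral.

Let $C_a$ be the elliptic curve with affine model $w^2=u^4+au^2+1$ and origin $(u,w)=(0,1)$. The involution $(u,w)\mapsto(-u,w)$ fixes the origin, so it is multiplication by $-1$. The functions $x=u^2$, $x'=u'^2$, $z=uu'$, $w$ and $w'$ generate the function field of $(C_a\times C_{a'})/\{\pm1\}$. Thus $K_{a,a'}$ is birational to the Kummer surface of $C_a\times C_{a'}$. Changing the signs of $z,w,w'$ simultaneously gives Lieberman's classical involution, whose quotient is birational to an Enriques surface.

We use the following known results.

\begin{theorem}\label{Thm:Known}\leavevmode
\begin{enumerate}
\item \textup{(\cite{Demeio})} The Kummer surface of a product of two elliptic curves of positive rank over a number field has the Hilbert property.
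\item \textup{(\cite[Corollary~3.4]{BFP14})} A product of varieties with the Hilbert property has the Hilbert property.
\item \textup{(\cite{BFP23})} The Hilbert property is preserved by finitely generated extensions of fields of characteristic $0$.
\end{enumerate}
\end{theorem}

From now on, write $a(s)=s^2-17/4$.

\begin{lemma}\label{Lem:KummerHP}
Let $k_0$ be a number field. There is a finite set $B\subset k_0$ such that, for all $s,s'\in k_0\setminus B$, the surface $K_{a(s),a(s')}$ is defined and has the Hilbert property over every finitely generated extension of $k_0$.
\end{lemma}

\begin{proof}
The map $(u,w)\mapsto(\xi,\eta)=(u^2,uw)$ is a nonconstant morphism from $C_a$ to the elliptic curve
\[
J_a\colon\ \eta^2=\xi(\xi^2+a\xi+1).
\]
So these two curves are isogenous. Over $k_0(s)$, the curve $J_{a(s)}$ has nonconstant $j$-invariant and contains the point $Q=(4,4s)$. The duplication formula gives
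\[
\xi(2Q)=\frac{(4^2-1)^2}{4(4s)^2}=\frac{225}{64s^2}.
\]
Hence $2Q$ is a nonzero point which reduces to the origin at the place $s=0$. This is a place of good reduction with residue characteristic $0$, so $Q$ has infinite order.

By Silverman's specialization theorem \cite[Theorem~C]{Silverman}, $Q$ specializes to a point of infinite order on a smooth fibre for all $s\in k_0$ outside a finite set $B$. For these $s$, the curve $C_{a(s)}$ has positive rank. Parts (1) and (3) of Theorem~\ref{Thm:Known} now apply.
\end{proof}

The next lemma shows that a twist of \eqref{Eq:Kummer} by a ramified quadratic character can have a point only if one of the parameters has a pole.

\begin{lemma}\label{Lem:Parity}
Let $v$ be a discrete valuation of a field $F$, and let $a,a',x,x'\in F$. Suppose that
\[
xx',\qquad x^2+ax+1,\qquad x'^2+a'x'+1
\]
are nonzero and have odd valuation. Then $v(a)<0$ or $v(a')<0$.
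\end{lemma}

\begin{proof}
Assume that $a$ and $a'$ are integral. The valuation of $x^2+ax+1$ is $0$ if $v(x)>0$, and $2v(x)$ if $v(x)<0$. Both values are even, so $v(x)=0$. Likewise $v(x')=0$. Then $v(xx')=0$, a contradiction.
\end{proof}

\section{Failure of birational invariance}

Throughout this section, $k$ is a finitely generated field of characteristic $0$. We let $k_0$ be the algebraic closure of $\mathbb Q$ in $k$, which is a number field.

\subsection{The construction}

\begin{lemma}\label{Lem:RankOne}
There is an elliptic curve $E$ over $k_0$ such that $E(k)=E(k_0)$ and this group has rank one.
\end{lemma}

\begin{proof}
Over every number field there are infinitely many isomorphism classes of elliptic curves of rank exactly one \cite{KP,Zywina}. Write $k=k_0(T)$ with $T$ smooth, projective and geometrically integral. If $E(k)\neq E(k_0)$, then $E$ is a quotient of the Albanese variety of $T$. Such quotients lie in finitely many $k_0$-isogeny classes, and each class is finite by Shafarevich's theorem. So all but finitely many curves of rank one will do.
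\end{proof}

Fix such a curve $E\colon y^2=f(t)$, with $f\in k_0[t]$ a monic cubic. Let $m\geq1$ annihilate the torsion of $E(k)$, so that $mE(k)$ is infinite cyclic. For $k=\mathbb Q$ one may take $y^2=t^3-2$ and $m=1$. Over $k$, define
\begin{align*}
A&=\{(P_1,P_2,P_3)\in E^3: P_1+P_2+P_3=0\}\cong E^2,\\
Z&=\{(P_1,P_2,P_3)\in A: \text{each } mP_i \text{ has exact order } 2\}.
\end{align*}
The three points of order $2$ on $E$ have sum zero, so $Z$ is a nonempty finite closed subset of $A$. On the other hand, a cyclic group has at most one element of order $2$. Therefore
\begin{equation}\label{Eq:Cyclic}
\text{in a cyclic group, three elements of order $2$ never have sum zero.}
\end{equation}

The poles of the function $1/y$ on $E$ are the points of order $2$. For $i=1,2,3$, define nonconstant rational functions on $A$ by
\[
s_i=\frac1{y(mP_i)},\qquad a_i=a(s_i).
\]
Choose an integer $s_0$ outside the set $B$ of Lemma~\ref{Lem:KummerHP}, and put $a_0=a(s_0)$. Let $A^\circ\subseteq A\setminus Z$ be the dense open subset on which every $s_i$ is regular and $a_i^2\neq4$.

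Let $V\to A^\circ$ be the family with fibres
\[
K_{a_0,a_1}\times K_{a_0,a_2}\times K_{a_0,a_3}.
\]
Explicitly, $V$ is obtained from $A^\circ\times\mathbb A^6$ by inverting the nine functions
\begin{equation}\label{Eq:Nine}
x_ix_i',\qquad x_i^2+a_0x_i+1,\qquad x_i'^2+a_ix_i'+1\qquad(i=1,2,3)
\end{equation}
and adjoining a square root of each. It is smooth and geometrically integral of dimension $8$.

The involution of $V$ which changes the signs of all nine square roots acts freely. Let $W$ be the quotient. Then $d=x_1x_1'$ is a unit on $W$, and $V=W[\sqrt d\,]$. For a field extension $F/k$, an $F$-point of $A^\circ\times\mathbb A^6$ lifts to $W(F)$ if and only if the nine values \eqref{Eq:Nine} are nonzero and have the same class in $F^\times/F^{\times2}$.

By resolution of singularities, $W$ is open in a smooth projective variety $X$ such that $W\to A$ extends to a morphism $p\colon X\to A$. This morphism is surjective. We put $U=X\setminus p^{-1}(Z)$, which contains $W$. Finally, let $\widetilde X\to X$ be the normalization of $X$ in $k(V)$, and let $\widetilde U$ be the preimage of $U$.

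\subsection{The branch locus}

Call a discrete valuation $v$ of a field $F\supseteq k$ \emph{good} if the coefficients of $f$ are integral and $2\disc(f)$ is a unit. Then $E$ has good reduction at $v$. We apply the following lemma twice, first to divisors of $X$ and then to primes of $k$.

\begin{lemma}\label{Lem:Reduction}
Let $v$ be a good valuation of $F$, and let $\omega\in W(F)$ lie over $(P_1,P_2,P_3)\in A(F)$. If $v(d(\omega))$ is odd, then each $mP_i$ reduces to a point of order $2$.
\end{lemma}

\begin{proof}
All nine values \eqref{Eq:Nine} have odd valuation, and $a_0\in\mathbb Z[1/2]$ is integral. Lemma~\ref{Lem:Parity} gives $v(a_i)<0$ for $i=1,2,3$. Hence $v(s_i)<0$. So $mP_i$ is an affine point $(t,y)$ with $v(y)>0$. As $f$ is monic, $t$ is integral, and the reduction $(\bar t,0)$ has order $2$.
\end{proof}

\begin{proposition}\label{Prop:Branch}
The cover $\widetilde U\to U$ is \'etale, and the cover $\widetilde X\to X$ is ramified.
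\end{proposition}

\begin{proof}
Let $D$ be a prime divisor of $U$. Its valuation $v_D$ on $k(X)$ is trivial on $k$, hence good. Apply Lemma~\ref{Lem:Reduction} to the generic point of $W$. If $v_D(d)$ were odd, then $p$ would map the generic point of $D$ into $Z$, which is impossible. So $\widetilde U\to U$ is unramified in codimension one. Since $U$ is smooth, the cover is \'etale by purity of the branch locus.

For the second claim, let $F=\bar k((\tau))$. Choose a point of $A(\bar k[[\tau]])$ which reduces to a point of $Z$ and whose three components $P_i$ are nonconstant. Then $e_i=v(y(mP_i))$ is a positive integer and $v(a_i)=-2e_i$. In particular, the point belongs to $A^\circ(F)$.

Let $r\in\bar k$ be a root of $x^2+a_0x+1$. It is nonzero and simple. Put
\[
x_i=r+\tau,\qquad x_i'=\tau\qquad(i=1,2,3).
\]
For each $i$, the three values \eqref{Eq:Nine} have valuations $1$, $1$ and $1-2e_i$. All nine are therefore in the square class of $\tau$. We obtain a point $\omega\in W(F)$ for which $d(\omega)$ is not a square.

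As $X$ is proper, $\omega$ extends to a $\bar k[[\tau]]$-point of $X$. If $\widetilde X\to X$ were \'etale, this point would lift to $\widetilde X$, because $\bar k[[\tau]]$ is strictly henselian. Then $d(\omega)$ would be a square, a contradiction.
\end{proof}

\subsection{Rational points}

\begin{proposition}\label{Prop:Finite}
The function $d$ takes only finitely many values in $k^\times/k^{\times2}$ on $W(k)$.
\end{proposition}

\begin{proof}
Choose a regular finitely generated $\mathbb Z$-algebra $R$ with fraction field $k$ which contains the coefficients of $f$ and the inverse of $2\disc(f)$. The valuation $v$ of any height one prime of $R$ is good.

Let $\omega\in W(k)$ lie over $(P_1,P_2,P_3)$. The reductions of the $mP_i$ at $v$ lie in the image of $mE(k)$, which is a cyclic group, and their sum is zero. By \eqref{Eq:Cyclic} and Lemma~\ref{Lem:Reduction}, $v(d(\omega))$ is even.

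The square classes with even valuation at all height one primes of $R$ form an extension of $\operatorname{Pic}(R)[2]$ by $R^\times/R^{\times2}$. The groups $R^\times$ and $\operatorname{Pic}(R)$ are finitely generated \cite[Chapter~2, \S 7]{Lang}, so there are only finitely many such classes.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}

By \eqref{Eq:Cyclic}, applied to $mE(k)$, the set $Z(k)$ is empty. This proves (3).

For $c\in k^\times$, let $\widetilde X_c$ be the normalization of $X$ in $k(X)(\sqrt{cd}\,)$. Over $\bar k$, the cover $\widetilde X_c\to X$ is isomorphic to $\widetilde X\to X$. It is thus ramified by Proposition~\ref{Prop:Branch}. A point $\omega\in W(k)$ lifts to $\widetilde X_c(k)$ when $c$ represents the square class of $d(\omega)$. By Proposition~\ref{Prop:Finite}, finitely many values of $c$ suffice for all of $W(k)$. Hence $X(k)$ is strongly thin in $X$, which proves (2).

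It remains to prove (1). By Proposition~\ref{Prop:Branch} and Lemma~\ref{Lem:Formal}(2), the variety $\widetilde U$ is smooth, and it is enough to show that it has the weak Hilbert property. Consider the proper surjective morphism
\[
q\colon\widetilde U\longrightarrow A\setminus Z.
\]
Its generic fibre contains the generic fibre of $V\to A^\circ$ as a dense open subset, so it is geometrically integral. Choose a dense open $A'\subseteq A^\circ$ over which the fibres of $q$ are smooth and geometrically integral, and on which no $s_i$ takes a value in $B$.

Let $b\in A'(k)$. As $E(k)=E(k_0)$, the values $s_i(b)$ lie in $k_0\setminus B$. The fibre $\widetilde U_b$ contains $\prod_{i=1}^3K_{a_0,a_i(b)}$ as a dense open subset. It therefore has the Hilbert property over $k$, by Lemma~\ref{Lem:KummerHP} and Theorem~\ref{Thm:Known}(2).

Finally, an abelian variety with dense rational points over a finitely generated field of characteristic $0$ has the weak Hilbert property \cite[Theorem~1.3]{CDJLZ}. This applies to $A\cong E^2$. So $A'(k)$ is not strongly thin in $A$, and by Lemma~\ref{Lem:Formal}(1) it is not strongly thin in $A\setminus Z$. Proposition~\ref{Prop:Fibration}, with $\Sigma=A'(k)$, shows that $\widetilde U$ has the weak Hilbert property. \qed

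\section{Curves over Hilbertian fields}

We prove Theorem~\ref{Thm:Hilbertian} by adjoining generic points, a standard device in field arithmetic (see for example \cite{GJ}).

Let $C$ be a smooth projective geometrically integral curve over a finitely generated field $F_0$ of characteristic $0$. Put $F_n=F_0(C^n)$ and $k=\bigcup_nF_n$. Let $p_j\in C(k)$ be the point given by the $j$-th projection.

\begin{lemma}\label{Lem:Generic}\leavevmode
\begin{enumerate}
\item The curve $C_k$ has the Hilbert property, and $k$ is Hilbertian.
\item Let $D$ be a smooth projective geometrically integral curve of genus at least $2$ over $F_0$. Then $D(k)$ consists of the finite set $D(F_0)$ and the points $\varphi(p_j)$, where $\varphi$ runs through the finitely many nonconstant morphisms $C\to D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider finitely many covers $Y\to C_k$ of degree at least $2$. They descend to some $F_n$. For $j>n$, the fibre of $Y$ over $p_j$ is defined over $F_j=F_{j-1}(C)$, where it is the spectrum of the field $F_{j-1}(Y)$. The extension $k/F_j$ is regular, so this fibre stays integral over $k$ and has no $k$-point. This proves the Hilbert property. A field over which some curve has the Hilbert property is Hilbertian (see \cite[\S 1.4]{FJ}), so (1) follows.

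For (2), the two finiteness claims are the theorems of Faltings and de Franchis. A point of $D(F_n)$ is a morphism $C^n\to D$. Suppose that it depends on the $j$-th variable. As there are only finitely many nonconstant maps $C\to D$ over $\overline{F_0}$, it cannot depend on the other variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Hilbertian}]
For (1), choose over a number field $F_0$ a curve $D$ of genus $3$ and a double cover $\psi\colon C\to D$ with two branch points. Then $2g(C)-2=10$ is not a multiple of $2g(D)-2=4$, so every nonconstant morphism $C\to D$ is ramified. By Lemma~\ref{Lem:Generic}(2), the set $D(k)$ is strongly thin in $D_k$.

Let $D^\circ\subset D_k$ be the complement of the two branch points. Its \'etale cover $\psi^{-1}(D^\circ)$ has the Hilbert property by Lemma~\ref{Lem:Generic}(1). So $D^\circ$ has the weak Hilbert property by Lemma~\ref{Lem:Formal}(2).

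For (2), let $C$ be a smooth plane quartic whose Jacobian $J$ has geometric endomorphism ring $\mathbb Z$, for instance a very general one. Choose a finitely generated field of definition $F_0$ with $C(F_0)\neq\emptyset$. Let $L=kF_0'$, where $F_0'/F_0$ is a quadratic extension. By Lemma~\ref{Lem:Generic}(1), applied over $F_0$ and over $F_0'$, both $C_k$ and $C_L$ have the Hilbert property.

Over $L$, the surface $\Res_{L/k}(C_L)$ becomes $C\times C$. Its $k$-points become the pairs $(P,\bar P)$, where $P\in C(L)$ and the bar denotes conjugation over $k$. By Lemma~\ref{Lem:Generic}(2), all but finitely many of them have the form $(\varphi(p_j),\bar\varphi(p_j))$ with $\varphi$ in a finite set. They lie on finitely many curves, so they are not dense.

It remains to treat the symmetric square. Using a point of $C(F_0)$, embed $C$ in $J$. As $C$ is not hyperelliptic, $\Sym^2C$ is isomorphic to $\Theta=C+C\subset J$. By the Albanese property,
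\[
J(k)=J(F_0)\oplus\bigoplus_{j\geq1}\mathbb Zp_j.
\]
A point $c+\sum_jn_jp_j$ lies on $\Theta$ if and only if $c+\sum_j[n_j]C\subseteq\Theta$. In the geometrically simple abelian threefold $J$, a proper subvariety has finite stabilizer, so adding a curve to it raises its dimension. Thus a sum of three curves is all of $J$, and at most two of the $n_j$ are nonzero.

It follows that every point of $\Theta(k)$ has the form $\varphi(p_i,p_j)$ for a morphism $\varphi\colon C\times C\to\Theta$ over $F_0$. These morphisms are points of $\Theta(F_2)$. This set is finite by Faltings's theorem \cite{Faltings}, since $F_2$ is finitely generated and $\Theta$ contains no translate of a nonzero abelian subvariety of $J_{\overline{F_0}}$.

The surfaces $C\times C$ and $\Theta$ have irregularities $6$ and $3$, so no $\varphi$ is birational. Each $\varphi$ is therefore either not dominant or factors through a cover of degree at least $2$. Hence $\Theta(k)$ is thin.
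\end{proof}

\end{document}
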